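\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CW}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gr}{Gr}

\title{Framed stable pairs, Hilbert schemes and the binomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Diaconescu, Hua and Soibelman computes the Euler numbers of
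moduli spaces of framed stable pairs on a threefold from the Hilbert schemes
of points of a plane curve. A short proof is given which uses neither
stability conditions on derived categories nor Hall algebras. The two sides
are joined by a chain of sets of pairs, each defined by the vanishing of two
Hom groups. As in work of Nagao and Nakajima, consecutive sets are fibered in
Grassmannians over a common base, and the formula reduces to the binomial
theorem. The threefold need not be Calabi-Yau, and the curve may be reducible
or nonreduced.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Oblomkov and Shende \cite{OS} conjectured that the HOMFLY polynomial of the
link of a plane curve singularity is a generating function of weighted Euler
numbers of its Hilbert schemes. Guided by large $N$ duality \cite{DSV},
Diaconescu, Hua and Soibelman \cite[Thm.~1.1]{DHS} rewrote this function as a
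count of stable pairs on a threefold containing a $(-1,-1)$ curve. Maulik's
proof of the conjecture \cite{Maulik} begins from their formula.

The argument of \cite{DHS} varies a weak stability condition on a category of
framed perverse coherent sheaves, following \cite{Toda}. It classifies the
stable objects in one chamber, and reaches that chamber through the motivic
Hall algebra formalism of \cite{JS}. The purpose of this paper is to prove the
same theorem by elementary operations on sheaves with a section. Apart from
general facts such as Serre duality, Riemann-Roch and base change, the only
input is the correspondence \cite{PT3} between stable pairs and ideal sheaves
on a curve in a surface.

\subsection{Hilbert scheme invariants}

The following data are fixed throughout.
\begin{itemize}
\item A smooth complex projective threefold $X$.
\item A curve $C_0\simeq\IP^1$ in $X$ with normal bundle $\CO(-1)^{\oplus 2}$.
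Its complement is denoted by $U$.
\item A smooth projective surface $D\subset X$ which meets $C_0$ in a single
point $p$, transversely.
\item An effective divisor $C$ on $D$, possibly empty, with ideal sheaf
$\CI_C\subset\CO_X$.
\end{itemize}
Let $H^l(C)$ be the Hilbert scheme of ideals $J\subset\CO_C$ of colength $l$,
and let $m(J)$ be the minimal number of generators of the stalk $J_p$. Set
\[
Z^{top}_C(q,a)=\sum_{l\geq 0}q^{2l}\int_{H^l(C)}(1-a^2)^m\,d\chi ,
\]
where $\int f\,d\chi=\sum_c c\,\chi(f^{-1}(c))$ for a constructible function $f$.

\subsection{Framed stable pair invariants}

A {\it pair} $E=(F,s)$ is a coherent sheaf $F$ on $X$ with a section
$s:\CO_X\to F$. It is a {\it stable pair} \cite{PT1} if $\dim F\leq 1$, $F$ has
no nonzero subsheaf of finite support, and $\Coker(s)$ has finite support.
A pair, stable or not, will be called {\it $C$-framed} if
\begin{itemize}
\item $F|_U$ has no nonzero subsheaf of finite support, and
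\item $s|_U$ has kernel $\CI_C|_U$ and cokernel of finite support.
\end{itemize}
In this case $\CI_CF|_U$ has finite support, so it vanishes. In particular $F$
is supported on $C\cup C_0$. The {\it type} of $E$ is $(r,n)$, where $r$ is the
length of $F$ at the generic point of $C_0$ and $n=\chi(F)$.

The $C$-framed stable pairs of type $(r,n)$ form a subset $\CP(X,C,r,n)$ of the
fine projective moduli space \cite{PT1} of stable pairs with invariants
$([C]+r[C_0],n)$. The proof below shows that it is constructible. Let
\[
Z^{top}(X,C;u,T)=\sum_{r\geq 0}\sum_{n\in\IZ}\chi(\CP(X,C,r,n))\,T^ru^n .
\]
For $C=\emptyset$ this series counts the stable pairs supported on $C_0$. It is
the series called $Z^{top}(X,C_0)$ in \cite{DHS}.

\begin{theo}\label{main}
One has
\begin{equation}\label{eq:main}
Z^{top}(X,C;u,T)=u^{\chi(\CO_C)}\prod_{k\geq 1}(1+Tu^k)^k\
\sum_{l\geq 0}u^l\int_{H^l(C)}(1+T)^m\,d\chi .
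\end{equation}
In particular $Z^{top}(X,\emptyset;u,T)=\prod_{k\geq 1}(1+Tu^k)^k$, and
\begin{equation}\label{eq:DHS}
Z^{top}(X,C;q^2,-a^2)=Z^{top}(X,\emptyset;q^2,-a^2)\,
q^{2\chi(\CO_C)}\,Z^{top}_C(q,a).
\end{equation}
\end{theo}

Theorem 1.1 of \cite{DHS} is identity \eqref{eq:DHS} in the following case:
$X$ is a small resolution of a projective Calabi-Yau threefold with one node,
$C_0$ is the exceptional curve, $D\simeq\IP^2$, and $C$ is integral with $p$ as
its only singular point. There a stable pair is called framed if $F$ is
supported on $C\cup C_0$ and $\mathrm{ch}_2(F)=[C]+r[C_0]$. This agrees with
the definition above. Indeed, $[C]$ and $[C_0]$ are linearly independent, since
only $C_0$ is contracted, so the condition says that $F$ has generic length $1$
along $C$ and $r$ along $C_0$. The image of $s|_U$ is then the structure sheaf
of a generically reduced curve without embedded points, which must be $C\cap U$.

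\subsection{Factorization via Grassmannians}

Let $L_k=\CO_{C_0}(k-1)$, so that $\chi(L_k)=k$. For $k\geq 0$, a $C$-framed
pair will be called {\it $k$-stable} if
\[
\Hom_X(L_{k+1},F)=0,\qquad \Hom_X(\Coker(s),L_k)=0 .
\]
Let $\CM_k$ be the set of isomorphism classes of $k$-stable pairs, and
$\CM_k(r,n)$ the subset of those of type $(r,n)$.

No moduli theory is needed for these sets. A {\it parameter space} for a set
$S$ of isomorphism classes of pairs is a variety $B$, possibly reducible or
disconnected, with a flat family of pairs $E_b$ such that $b\mapsto E_b$ is a
bijection $B(\IC)\to S$. The number $\chi(S)=\chi(B)$ does not depend on the
choice of $B$, by Lemma \ref{welldefined}. Parameter spaces for the
$\CM_k(r,n)$ are built in Section \ref{sumsect}, and they define series
\[
Z_k=\sum_{r,n}\chi(\CM_k(r,n))\,T^ru^n .
\]
Theorem \ref{main} is an immediate consequence of the next two statements.

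\begin{prop}\label{factorization}
For every $k\geq 1$ one has $Z_k=(1+Tu^k)^kZ_{k-1}$. For fixed $(r,n)$ and
large $k$ one has $\CM_k(r,n)=\CP(X,C,r,n)$.
\end{prop}

\begin{prop}\label{initial}
$\displaystyle Z_0=u^{\chi(\CO_C)}\sum_{l\geq 0}u^l\int_{H^l(C)}(1+T)^m\,d\chi$.
\end{prop}

Both come from one construction. Section \ref{pairsect} shows that $\CM_{k-1}$
and $\CM_k$ map to a common set $\CN_k$. Over a given point, the two fibers are
the sets of all subspaces of two vector spaces, of dimensions $e$ and $e+k$.
They contribute $(1+Tu^k)^e$ and $(1+Tu^k)^{e+k}$. Section \ref{zerosect} shows
that $\CN_0$ is the union of the Hilbert schemes $H^l(C)$, and that $e=m$ there.

\subsection{Relation to earlier work}

The method of crossing a wall by two Grassmannians of extensions is taken from
Nagao and Nakajima \cite[Sect.~3.4]{NN}. They apply it to framed modules over
the conifold algebra, with no curve $C$, and obtain in particular the product
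formula for $C=\emptyset$. The definition of $k$-stability is modeled on the
Hom vanishing conditions of Nakajima and Yoshioka \cite{NY} for sheaves on the
blow-up of a surface, where Grassmannian fibrations arise in the same way.

The division of the proof into a factorization and a computation in one chamber
follows \cite{DHS}, and the expansion of $(1+T)^m$ as a sum over Grassmannians
is used in \cite{OS,DHS}. An analogue of the theorem for $(0,-2)$ curves was
proved by Diaconescu, Porta, Sala and Vosoughinia \cite{DPSV}, using the pairs
of Bryan and Steinberg \cite{BS} and Hall algebra identities. The $0$-stable
pairs play the role of those pairs here.

The contribution of this paper is to run the Grassmannian argument directly on
framed pairs, and to replace the classification of stable objects in
\cite[Sects.~2, 3]{DHS} by a single vanishing statement, Lemma \ref{vanishing}.
No result of the papers named in this subsection is assumed. The conditional
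motivic refinement discussed in \cite[Sect.~4]{DHS} is not considered.

\section{Framed pairs as coherent systems}\label{pairsect}

\subsection{Review of coherent systems}

A coherent system \cite{LP} is a triple $(V,F,s)$ consisting of a finite
dimensional vector space, a coherent sheaf on $X$, and a map
$s:V\otimes\CO_X\to F$. Coherent systems form an abelian category, in which
kernels and cokernels are taken componentwise. Sheaves are the systems with
$V=0$, and pairs are those with $V=\IC$. The groups $\Hom$ and $\Ext^1$ without
a subscript refer to this category.

For a pair $E=(F,s)$ and a sheaf $L$, the definitions give
\begin{gather*}
\Hom(L,E)=\Hom_X(L,F),\qquad \Ext^1(L,E)=\Ext^1_X(L,F),\\
\Hom(E,L)=\Hom_X(\Coker(s),L).
\end{gather*}
An extension of $E$ by $L$ is an extension of $F$ by $L$ together with a lift
of $s$. If $H^1(L)=0$, the lifts exist and form a torsor under $H^0(L)$. Two
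lifts give equivalent extensions exactly when they differ by $\phi\circ s$ for
some $\phi:F\to L$. So in this case there is an exact sequence
\begin{equation}\label{eq:ext}
0\to\Hom(E,L)\to\Hom_X(F,L)\to H^0(L)\to\Ext^1(E,L)\to\Ext^1_X(F,L)\to 0 .
\end{equation}

Every coherent $\CO_{C_0}$-module is a direct sum of a torsion sheaf and line
bundles $L_i$. Moreover
\begin{equation}\label{eq:rigid}
\End(L_k)=\IC,\qquad \Ext^1(L_k,L_k)=0 .
\end{equation}
The second equality follows from the local to global spectral sequence, since
$H^1(\CO_{C_0})=0$ and the normal bundle of $C_0$ has no sections.

\subsection{Properties of $k$-stable pairs}

The first lemma uses the positivity of the conormal bundle of $C_0$. For related
statements see \cite[Lemm.~2.4]{DHS} and \cite[Sect.~1.2]{NY}.

\begin{lemm}\label{vanishing}
Let $G$ be a coherent sheaf on $X$ with $G|_U=0$. If $\Hom(L_{k+1},G)=0$ and
$\Hom(G,L_k)=0$, then $G=0$.
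\end{lemm}

\begin{proof}
Let $\CI$ be the ideal of $C_0$. Call a sheaf {\it positive} if it is a quotient
of a direct sum of copies of $L_{k+1}$. The $\CO_{C_0}$-module $G/\CI G$ has no
summand $L_i$ with $i\leq k$, so it is positive. The bundle
$\CI/\CI^2\simeq\CO_{C_0}(1)^{\oplus 2}$ is globally generated. Hence
$(\CI/\CI^2)^{\otimes i}\otimes G/\CI G$ is positive for all $i\geq 0$, and so
is its quotient $\CI^iG/\CI^{i+1}G$. If $G\neq 0$, the last nonzero $\CI^iG$ is
therefore a positive subsheaf of $G$. This contradicts $\Hom(L_{k+1},G)=0$.
\end{proof}

\begin{lemm}\label{basic}
Let $E=(F,s)$ be a $C$-framed pair.
\begin{itemize}
\item[$(i)$] If $E$ is $k$-stable, then $F$ has no nonzero subsheaf of finite
support, and $\End(E)=\IC$.
\item[$(ii)$] $E$ is a stable pair if and only if it is $k$-stable for all
sufficiently large $k$.
\end{itemize}
\end{lemm}

\begin{proof}
$(i)$ A nonzero subsheaf of finite support would contain a skyscraper sheaf
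$\IC_x$ with $x\in C_0$, and $\IC_x$ is a quotient of $L_{k+1}$. Next, after
subtracting a scalar, an endomorphism of $E$ is a map $\phi:F\to F$ with
$\phi\circ s=0$. Its image $G$ is both a subsheaf of $F$ and a quotient of
$\Coker(s)$. The framing gives $G|_U=0$, and $k$-stability gives the other two
hypotheses of Lemma \ref{vanishing}. Hence $\phi=0$.

$(ii)$ Let $E$ be a stable pair. Then $\Hom_X(\Coker(s),L_k)=0$ for all $k$.
Every map $L_{k+1}\to F$ lands in the largest $\CO_{C_0}$-submodule of $F$. This
submodule is a vector bundle on $C_0$, so for large $k$ all such maps vanish.

Conversely, let $E$ be $k$-stable for all large $k$. By $(i)$ and the framing,
it suffices to show that the support of $\Coker(s)$ does not contain $C_0$. If
it did, $\Coker(s)|_{C_0}$ would have a line bundle summand, which maps
nontrivially to $L_k$ for all large $k$.
\end{proof}

\subsection{Crossing one wall}\label{wallsect}

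Fix $k\geq 0$ and write $L=L_k$. Let $\CN_k$ be the set of isomorphism classes
of $C$-framed pairs $E$ such that
\[
\Hom(L,E)=0,\qquad \Hom(E,L)=0 .
\]
Since $L_{k+1}$ is a quotient of $L^{\oplus 2}$, one has $\CN_k\subset\CM_k$.
Since $L_{k-1}$ is a subsheaf of $L$, one also has $\CN_k\subset\CM_{k-1}$ if
$k\geq 1$. For $E\in\CN_k$ put $e_k(E)=\dim\Ext^1(L,E)$.

\begin{lemm}\label{index}
If $E\in\CN_k$, then $\dim\Ext^1(E,L)=e_k(E)+k$.
\end{lemm}

\begin{proof}
The sheaves $F$ and $L$ have dimension at most one on a threefold, so
Riemann-Roch gives $\sum_i(-1)^i\dim\Ext^i_X(F,L)=0$. By adjunction
$\omega_X|_{C_0}$ is trivial, so Serre duality reads
$\Ext^i_X(F,L)\simeq\Ext^{3-i}_X(L,F)^*$. As $\Hom_X(L,F)=0$, it follows that
\[
\dim\Ext^1_X(F,L)-\dim\Hom_X(F,L)=e_k(E).
\]
Now use \eqref{eq:ext}, with $H^1(L)=0$, $\dim H^0(L)=k$ and $\Hom(E,L)=0$.
\end{proof}

A subspace $W$ of $\Ext^1(E,L)$, respectively of $\Ext^1(L,E)$, determines an
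extension
\begin{equation}\label{eq:pm}
0\to W^*\otimes L\to E^+_W\to E\to 0,\qquad\text{resp.}\qquad
0\to E\to E^-_W\to W\otimes L\to 0,
\end{equation}
whose class is the inclusion map of $W$. The pairs $E^\pm_W$ agree with $E$ on
$U$. If $E$ is $C$-framed of type $(r,n)$ and $\dim W=j$, they are therefore
$C$-framed of type $(r+j,n+jk)$. By Lemma \ref{basic}$(i)$, the automorphisms of
any $E\in\CN_k$ preserve every subspace $W$.

\begin{prop}\label{wall}
The assignments $(E,W)\mapsto E^+_W$ and $(E,W)\mapsto E^-_W$ are bijections
\begin{align*}
\{(E,W): E\in\CN_k,\ W\subset\Ext^1(E,L)\}&\longrightarrow\CM_k
&&(k\geq 0),\\
\{(E,W): E\in\CN_k,\ W\subset\Ext^1(L,E)\}&\longrightarrow\CM_{k-1}
&&(k\geq 1).
\end{align*}
\end{prop}

\begin{proof}
{\it The first map.} There are no nonzero maps from $L_{k+1}$ to $L$ or to $E$,
hence none to $E^+_W$. The group $\Hom(E^+_W,L)$ is the kernel of the connecting
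map $W\to\Ext^1(E,L)$, which is the inclusion. Thus $E^+_W\in\CM_k$. Since
$\Hom(L,E)=0$, the subobject $W^*\otimes L$ is the sum of the images of all maps
$L\to E^+_W$. So $E^+_W$ determines $E$, and it determines $W$ as the image of
the connecting map. This proves injectivity.

Given $E'\in\CM_k$, put $V=\Hom(L,E')$ and let $G$ be the image of the
evaluation map $V\otimes L\to E'$. As a quotient of $V\otimes L$, the sheaf $G$
is a sum of a torsion sheaf on $C_0$ and line bundles $L_i$ with $i\geq k$. As
$\Hom(L_{k+1},G)=0$, it is a sum of copies of $L$. The kernel of evaluation is
therefore $V'\otimes L$ for a subspace $V'\subset V$. The elements of $V'$ are
zero as maps $L\to E'$, so $V'=0$. This gives an exact sequence
\[
0\to V\otimes L\to E'\to E\to 0,
\]
where $E$ is a $C$-framed pair. Applying $\Hom(L,-)$ and using \eqref{eq:rigid}
gives $\Hom(L,E)=0$. Applying $\Hom(-,L)$ and using $\Hom(E',L)=0$ shows that
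$\Hom(E,L)=0$ and that $V^*\to\Ext^1(E,L)$ is injective. Hence $E\in\CN_k$ and
$E'\simeq E^+_W$, where $W$ is the image of $V^*$.

{\it The second map.} The argument is dual. There are no nonzero maps from $L$
or $E$ to $L_{k-1}$, and $\Hom(L,E^-_W)$ is the kernel of the inclusion
$W\to\Ext^1(L,E)$. Thus $E^-_W\in\CM_{k-1}$. The subobject $E$ is the common
kernel of all maps $E^-_W\to L$, so $E^-_W$ determines $E$ and $W$.

Given $E'\in\CM_{k-1}$, put $V=\Hom(E',L)$ and let $G$ be the image of the
natural map $E'\to V^*\otimes L$. It is a sum of line bundles $L_i$ with
$i\leq k$. As $\Hom(G,L_{k-1})=0$, it is a sum of copies of $L$, so
$G=V'\otimes L$ for a subspace $V'\subset V^*$. An element of $V$ which
annihilates $V'$ is zero as a map $E'\to L$, so $V'=V^*$. This gives an exact
sequence
\[
0\to E\to E'\to V^*\otimes L\to 0,
\]
where $E$ is a $C$-framed pair. By \eqref{eq:rigid}, $\Hom(E,L)=0$. Since
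$\Hom(L,E')=0$, one has $\Hom(L,E)=0$, and $V^*\to\Ext^1(L,E)$ is injective.
Hence $E\in\CN_k$ and $E'\simeq E^-_W$, where $W$ is the image of $V^*$.
\end{proof}

\section{Framed pairs at $k=0$}\label{zerosect}

\subsection{A support criterion}

By a {\it stable pair on $C$} is meant a stable pair $(F,s)$ such that $F$ is an
$\CO_C$-module and $\Ker(s)=\CI_C$.

\begin{prop}\label{support}
The set $\CN_0$ consists exactly of the stable pairs on $C$.
\end{prop}

\begin{proof}
Let $E=(F,s)\in\CN_0$, and let $G$ be the image of the map $F\to F(D)$ given by
the equation of $D$. Then $G|_U=0$, since $C\subset D$. Because $H^0(L_0)=0$,
every map $F\to L_0$ kills $s$, and so
\[
\Hom(G,L_0)\subset\Hom_X(F,L_0)=\Hom(E,L_0)=0 .
\]
Because $D\cdot C_0=1$,
\[
\Hom(L_1,G)\subset\Hom_X(L_1,F(D))=\Hom_X(L_0,F)=0 .
\]
Lemma \ref{vanishing} gives $G=0$. Thus $F$ is an $\CO_D$-module, and its support
meets $C_0$ at most in $p$. With the framing and Lemma \ref{basic}$(i)$, this
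shows that $E$ is a stable pair. The subsheaf $\CI_CF\subset F$ is supported at
$p$, so it vanishes. The kernel of $\CO_C\to F$ is also supported at $p$, and it
vanishes because $C$ has no embedded points.

Conversely, a stable pair on $C$ is $C$-framed. Any map $L_0\to F$ or
$\Coker(s)\to L_0$ has image of finite support, and is therefore zero.
\end{proof}

\subsection{Relation to Hilbert schemes}

For an ideal $J\in H^l(C)$ let $J^\vee=\mathcal{H}om_C(J,\CO_C)$, with the
section dual to $J\subset\CO_C$. Pandharipande and Thomas
\cite[Props.~B.5, B.8]{PT3} prove that, for a curve $C$ in a smooth projective
surface, $J\mapsto J^\vee$ is a bijection from $H^l(C)$ to the set of stable
pairs on $C$ with $\chi(F)=\chi(\CO_C)+l$, and that these pairs form a flat
family over $H^l(C)$. For $C=\emptyset$ this is trivially true. By Proposition
\ref{support}, $H^l(C)$ is thus a parameter space for the elements of $\CN_0$ of
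type $(0,\chi(\CO_C)+l)$, and no other types occur in $\CN_0$.

\begin{lemm}\label{generators}
For every $J\in H^l(C)$ one has $\dim\Ext^1_X(L_0,J^\vee)=m(J)$.
\end{lemm}

\begin{proof}
Both sides vanish if $p\notin C$, so assume $p\in C$. Let $R=\CO_{D,p}$, let
$f\in R$ be an equation of $C$, and put $m=m(J)$. By transversality, a locally
free resolution of $L_0$ on $X$ restricts to a resolution of $\IC_p$ on $D$. Hence
\[
\Ext^1_X(L_0,J^\vee)\simeq\Ext^1_D(\IC_p,J^\vee)\simeq\Ext^1_R(\IC,J^\vee_p).
\]
(A similar reduction to $D$ is made in \cite[Lemm.~2.6]{DHS}.) The ring $R$ is
regular of dimension two, and $J_p$ is a torsion $R$-module of depth one. Its
minimal free resolution therefore has the form
\[
0\to R^m\xrightarrow{\ A\ }R^m\to J_p\to 0,
\]
where the entries of $A$ lie in the maximal ideal. Since $fJ_p=0$, one has
$J_p^\vee=\Hom_R(J_p,R/f)\simeq\Ext^1_R(J_p,R)$. So dualizing gives an exact
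sequence
\[
0\to R^m\xrightarrow{\ A^t\ }R^m\to J^\vee_p\to 0 .
\]
Now $\Ext^1_R(\IC,R)=0$, $\Ext^2_R(\IC,R)\simeq\IC$, and $A^t$ acts by zero on
$\Ext^2_R(\IC,R^m)$. It follows that $\Ext^1_R(\IC,J^\vee_p)\simeq\IC^m$.
\end{proof}

\section{Summing over the walls}\label{sumsect}

\begin{proof}[Proof of Propositions \ref{factorization} and \ref{initial}]
Let $\CN_k(r,n)\subset\CN_k$ be the subset of pairs of type $(r,n)$. The first
claim is that all the sets $\CN_k(r,n)$ and $\CM_k(r,n)$ have parameter spaces,
and that they are empty for $n<\chi(\CO_C)$. For $\CN_0$ this was shown in
Section \ref{zerosect}.

Assume the claim for $\CN_k$, and stratify its parameter spaces as in Lemma
\ref{families}, with $L=L_k$. The function $e_k$ has a constant value $e_k(B)$
on each stratum $B$. By Proposition \ref{wall} and Lemma \ref{index}, the varieties
\begin{equation}\label{eq:spaces}
\coprod_{j=0}^r\coprod_B B\times\Gr(j,e_k(B)+k),\qquad
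\coprod_{j=0}^r\coprod_B B\times\Gr(j,e_k(B))
\end{equation}
are parameter spaces for $\CM_k(r,n)$ and, if $k\geq 1$, for $\CM_{k-1}(r,n)$.
Here $B$ runs over the strata for $\CN_k(r-j,n-jk)$. This proves the claim for
$\CM_k$. The subset $\CN_{k+1}\subset\CM_k$ is defined by $\Hom(E,L_{k+1})=0$,
so it is a union of strata for Lemma \ref{families} with $L=L_{k+1}$. This
completes the induction.

Since $\chi(\Gr(j,e))=\binom{e}{j}$, the binomial theorem turns
\eqref{eq:spaces} into
\begin{align*}
Z_k&=\sum_{r,n}T^ru^n\int_{\CN_k(r,n)}(1+Tu^k)^{e_k+k}\,d\chi &&(k\geq 0),\\
Z_{k-1}&=\sum_{r,n}T^ru^n\int_{\CN_k(r,n)}(1+Tu^k)^{e_k}\,d\chi &&(k\geq 1).
\end{align*}
For $k=0$ the first line is Proposition \ref{initial}, by Proposition
\ref{support} and Lemma \ref{generators}. For $k\geq 1$ the two lines give
$Z_k=(1+Tu^k)^kZ_{k-1}$.

Finally, fix $(r,n)$ and let $k>\max\{0,n-\chi(\CO_C)\}$. Then
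$\CN_k(r-j,n-jk)$ is empty for all $j\geq 1$, so Proposition \ref{wall} gives
\[
\CM_{k-1}(r,n)=\CN_k(r,n)=\CM_k(r,n).
\]
Thus the set $\CM_k(r,n)$ is independent of $k$ for large $k$. By Lemma
\ref{basic}$(ii)$ it equals $\CP(X,C,r,n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{factorization} and Lemma \ref{welldefined}, the subset
$\CP(X,C,r,n)$ of the moduli space of stable pairs is constructible. Its Euler
number is the coefficient of $T^ru^n$ in $Z_k=Z_0\prod_{i=1}^k(1+Tu^i)^i$ for
all large $k$. Proposition \ref{initial} now gives \eqref{eq:main}. For
$C=\emptyset$ the only ideal is $J=0$, with $l=m=0$, so only the infinite
product remains. Setting $u=q^2$ and $T=-a^2$ gives \eqref{eq:DHS}.
\end{proof}

\begin{rema}
The bijections of Proposition \ref{wall} do not change a pair on $U$. One may
therefore require throughout that $\Coker(s)|_U$ be supported in a given locally
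closed subset $\Sigma\subset C\setminus\{p\}$. Formula \eqref{eq:main} then holds
with $H^l(C)$ replaced by the locus of subschemes supported in $\Sigma\cup\{p\}$.
For example, let $X$ be the projective completion of the resolved conifold
$Y=\mathrm{Tot}(\CO_{\IP^1}(-1)^{\oplus 2})$, and let $D$ be a fiber of
$X\to\IP^1$. The choice $\Sigma=(C\cap Y)\setminus\{p\}$ gives the version of
the theorem on $Y$ itself. The choice $\Sigma=\emptyset$ gives the punctual
version used in \cite[Sect.~1.2]{Maulik}.
\end{rema}

\appendix
\section{Families of pairs}

This appendix proves the two routine facts about families that were used above.

\begin{lemm}\label{welldefined}
Let $B$ be a parameter space for $S$. Let $B'$ be a variety with a flat family
of pairwise nonisomorphic pairs, among which all members of $S$ occur. Then the
members of $S$ form a constructible subset of $B'$ with Euler number $\chi(B)$.
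\end{lemm}

\begin{proof}
The homomorphisms between two flat families of coherent sheaves on $X$ are
represented by a scheme of finite type over the base \cite[7.7.8, 7.7.9]{EGA}.
Hence so are the isomorphisms between two flat families of pairs. By Chevalley's
theorem, the set $\{(b,b'):E_b\simeq E'_{b'}\}\subset B\times B'$ is
constructible. It projects bijectively onto $B$, and bijectively onto the subset
of $B'$ in question. Bijective morphisms between constructible sets preserve
Euler numbers.
\end{proof}

\begin{lemm}\label{families}
Let $E$ be a flat family of pairs over a variety $B$, and let $L$ be a coherent
sheaf on $X$. Then $B$ has a finite stratification by locally closed
subvarieties $B'$ with the following properties.
\begin{itemize}
\item[$(i)$] The dimensions of $\Hom$ and $\Ext^1$ between $E_b$ and $L$, in
either order, are constant on $B'$.
\item[$(ii)$] The spaces $\Ext^1(E_b,L)$, $b\in B'$, can be identified with a
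fixed $\IC^e$ so that, for each $j$, the pairs $(E_b)^+_W$ of \eqref{eq:pm} form
a flat family over $B'\times\Gr(j,e)$. The same holds for $\Ext^1(L,E_b)$ and
the pairs $(E_b)^-_W$.
\end{itemize}
\end{lemm}

\begin{proof}
By noetherian induction one may assume that $B$ is affine and integral, and
shrink it freely. Let $(A,A')$ be either $(E,L)$ or $(L,E)$, and write
$A=(V,F,s)$ and $A'=(V',F',s')$. Fix an ample line bundle $\CO_X(1)$. Choose a
surjection $Q=\CO_{X\times B}(-N)^{\oplus d}\to F$, with $N$ so large that
$H^1(F'_b(N))=0$ for all $b$. This gives an exact sequence of families of
coherent systems
\begin{equation}\label{eq:presentation}
0\to K\to P\to A\to 0,\qquad P=(V,V\otimes\CO,\mathrm{id})\oplus Q,
\end{equation}
in which $K$ is a flat family of sheaves. The first summand of $P_b$ is
projective, and $\Ext^1_X(Q_b,F'_b)=0$. So $\Ext^1(P_b,A'_b)=0$, and the groups
$\Hom(A_b,A'_b)$ and $\Ext^1(A_b,A'_b)$ are the kernel and the cokernel of
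\[
\Hom(V,V')\oplus\Hom_X(Q_b,F'_b)\longrightarrow\Hom_X(K_b,F'_b).
\]
After shrinking $B$, generic base change makes this the fiber at $b$ of a map of
free $\CO_B$-modules with free cokernel. This proves $(i)$. It also gives maps
$\phi_1,\dots,\phi_e:K\to F'$ whose classes form a basis of $\Ext^1(A_b,A'_b)$
for every $b$.

Let $\CW\subset\CO^{\oplus e}$ be the tautological bundle on $B\times\Gr(j,e)$.
The $\phi_i$ define a map $K\to\CW^*\otimes F'$, or equivalently a map
$\CW\otimes K\to F'$. If $A=E$, push out \eqref{eq:presentation} along the first
map. If $A=L$, tensor \eqref{eq:presentation} with $\CW$ and push out along the
second. The resulting families have fibers $(E_b)^+_W$ and $(E_b)^-_W$. They are
flat, being extensions of flat families.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J.~Bryan and D.~Steinberg, {\it Curve counting invariants for
crepant resolutions}, Trans. Amer. Math. Soc. {\bf 368} (2016), 1583--1619.

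\bibitem{DHS} D.-E.~Diaconescu, Z.~Hua and Y.~Soibelman, {\it HOMFLY
polynomials, stable pairs and motivic Donaldson-Thomas invariants}, Commun.
Number Theory Phys. {\bf 6} (2012), 517--600; arXiv:1202.4651.

\bibitem{DPSV} D.-E.~Diaconescu, M.~Porta, F.~Sala and A.~Vosoughinia, {\it Flops
and Hilbert schemes of space curve singularities}, arXiv:2303.17154.

\bibitem{DSV} D.-E.~Diaconescu, V.~Shende and C.~Vafa, {\it Large $N$ duality,
lagrangian cycles, and algebraic knots}, Comm. Math. Phys. {\bf 319} (2013),
813--863.

\bibitem{EGA} A.~Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique
III, seconde partie}, Publ. Math. IH\'ES {\bf 17} (1963).

\bibitem{JS} D.~Joyce and Y.~Song, {\it A theory of generalized Donaldson-Thomas
invariants}, Mem. Amer. Math. Soc. {\bf 217} (2012), no.~1020.

\bibitem{LP} J.~Le Potier, {\it Syst\`emes coh\'erents et structures de niveau},
Ast\'erisque {\bf 214} (1993).

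\bibitem{Maulik} D.~Maulik, {\it Stable pairs and the HOMFLY polynomial}, Invent.
Math. {\bf 204} (2016), 787--831; arXiv:1210.6323.

\bibitem{NN} K.~Nagao and H.~Nakajima, {\it Counting invariant of perverse
coherent sheaves and its wall-crossing}, Int. Math. Res. Not. (2011), no.~17,
3885--3938; arXiv:0809.2992.

\bibitem{NY} H.~Nakajima and K.~Yoshioka, {\it Perverse coherent sheaves on
blow-up. II. Wall-crossing and Betti numbers formula}, J. Algebraic Geom.
{\bf 20} (2011), 47--100; arXiv:0806.0463.

\bibitem{OS} A.~Oblomkov and V.~Shende, {\it The Hilbert scheme of a plane curve
singularity and the HOMFLY polynomial of its link}, Duke Math. J. {\bf 161}
(2012), 1277--1303.

\bibitem{PT1} R.~Pandharipande and R.~P.~Thomas, {\it Curve counting via stable
pairs in the derived category}, Invent. Math. {\bf 178} (2009), 407--447.

\bibitem{PT3} R.~Pandharipande and R.~P.~Thomas, {\it Stable pairs and BPS
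invariants}, J. Amer. Math. Soc. {\bf 23} (2010), 267--297.

\bibitem{Toda} Y.~Toda, {\it Generating functions of stable pair invariants via
wall-crossings in derived categories}, Adv. Stud. Pure Math. {\bf 59} (2010),
389--434; arXiv:0806.0062.

\end{thebibliography}

\end{document}
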